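\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\title{The Approximability of Unit Commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unit commitment problem, a fleet of heterogeneous units has to meet a known demand in each of $T$ periods at minimum cost. Each unit has an output range, a running cost, minimum up and down times, and a start-up cost that grows with the time for which it has been off. The problem is known to be strongly NP-hard. Earlier approximation guarantees concern special cases, such as a single period or few types of units.

We show that the best achievable ratio is $(\log T)^{1/2\pm o(1)}$ whenever minimum down times are at most a constant multiple of minimum up times. We give an $O(\sqrt{\log T})$-approximation algorithm, and we rule out $(\log T)^{1/2-\epsilon}$ unless NP has quasi-polynomial time algorithms. For fixed start-up costs the ratio improves to $O(\log\log T)$, which is tight when the demand is given as a step function. Without the condition on down times, even $T^{1-\epsilon}$ is NP-hard. The bounds with exponent $1/2$ also hold for Albers' problem of managing heterogeneous servers with several sleep states. That problem is solvable in polynomial time with one sleep state per server, and we show that with three it has no constant-factor approximation unless P${}={}$NP.
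\end{abstract}

\section{Introduction}

Deciding which generators to run in which hours is a basic task in operating a power system. It is known as \emph{unit commitment} and has been studied for more than fifty years~\cite{AC}. The same question arises in data centers, where the units are servers and the demand is a workload.

The difficulty comes from the cost of switching. A unit that stays on consumes fuel even when it is not needed, while a unit that is turned off has to be restarted. The restart becomes more expensive with time, because a boiler cools down or a server enters a deeper sleep state. One unit may therefore suit demand that returns every hour, and another may suit demand that returns every week.

A single unit can be scheduled in polynomial time~\cite{GPZ}, but Bendotti, Fouilhoux and Rottner~\cite{BFR} proved that the problem with many units is strongly NP-hard. For a \emph{single period}, Fielbaum, Morales and Verschae~\cite{FMV} gave a $2$-approximation algorithm that allows non-linear costs.

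For \emph{many periods}, the closest results depend on the number $\tau$ of different unit types. Albers~\cite{Alb} considered servers of unit capacity. She solved the case of one sleep state exactly, and gave a $\tau$-approximation algorithm for several sleep states. This left open whether a constant ratio is possible. Albers and Quedenfeld~\cite{AQ} allowed different capacities and convex running costs, with fixed start-up costs. They obtained a $(1+\epsilon)$-approximation in time exponential in $\tau$, and pointed out that no good rounding of fractional schedules was known. We know of no earlier polynomial-time ratio of $o(\log T)$, and of no super-constant lower bound, for either model with time-independent costs and arbitrarily many types.

\subsection{Problem Statement and Preliminaries}

The periods are $0,\dots,T-1$ with $T\ge4$, and period $t$ has demand $D_t$. Unit $i$ has
\begin{itemize}
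\item an output range $[P_i^-,P_i^+]$ and a nondecreasing \emph{running cost} $F_i$ on this range, which can be evaluated in polynomial time and need not be convex;
\item a minimum up time $U_i$ and a minimum down time $V_i$, both in $\{1,\dots,T\}$;
\item a nondecreasing \emph{start-up cost} $s_i(\ell)$ for $\ell\in\{1,2,\dots\}\cup\{\infty\}$.
\end{itemize}
All numbers are non-negative integers written in binary, so outputs can have an exponentially fine resolution. We write $(x)^+=\max\{x,0\}$ and $\log=\log_2$.

A \emph{run} of a set $X$ of periods is a maximal interval of $X$, and a \emph{gap} is the interval between two consecutive runs. The set is \emph{valid} for unit $i$ if its runs have at least $U_i$ periods and its gaps have at least $V_i$ periods. A \emph{schedule} chooses for every unit a valid set $X_i$ of periods in which it is on, and integer outputs $p_{it}\in[P_i^-,P_i^+]$ for $t\in X_i$. The other outputs are zero, and we require $\sum_ip_{it}\ge D_t$ for all $t$. Unit $i$ pays $F_i(p_{it})$ for each $t\in X_i$, $s_i(\infty)$ for its first run, and $s_i(\ell)$ for each gap of length $\ell$. We assume that $\sum_iP_i^+\ge\max_tD_t$, so that a schedule exists. Let $\OPT$ be the minimum total cost, and let
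\[\rho=\max\{1,\ \max_i V_i/U_i\}.\]

A start-up cost is \emph{fixed} if it is constant. It is \emph{concave} if, for finite $\ell$, it is the minimum of a given list of affine functions with non-negative coefficients. In the \emph{explicit} encoding, demands and start-up costs are tables of length $T$. In the \emph{compact} encoding, the demand is a step function given by its breakpoints and the start-up costs are concave. Then $T$ can be exponential in the input size.

Albers' problem, with slotted time, is the compact case with $P_i^-=P_i^+=U_i=V_i=1$. Indeed, subtract the power rate of a server's deepest state from all its rates, which removes the same amount from every schedule. Sleep states with rates $r_j$ and wake-up energies $e_j$ then give $s(\ell)=\min_j(e_j+r_j\ell)$, and $s(\infty)$ is the wake-up energy of the deepest state.

\subsection{Our Contribution}

Our algorithms are randomized and run in expected polynomial time in either encoding. They always return a schedule, and their ratios bound its expected cost. Our reductions are deterministic, so they also exclude randomized algorithms under the randomized version of each complexity assumption.

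\paragraph*{General Start-Up Costs.}
Our main result is the following pair of bounds.

\begin{theorem}\label{thm:general}
There is an $O(\rho\sqrt{\log T})$-approximation algorithm for unit commitment.
\end{theorem}

\begin{theorem}\label{thm:hard}
The following hold already for Albers' problem with demands in $\{0,1\}$.
\begin{enumerate}
\item[(a)] In the explicit encoding, for every $\epsilon>0$, there is no polynomial-time $(\log T)^{1/2-\epsilon}$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$.
\item[(b)] In the explicit encoding, every constant ratio is NP-hard.
\item[(c)] In the compact encoding, every constant ratio is NP-hard even with at most three sleep states per server.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:general}, we move all costs to the binary tree of dyadic time intervals in Section~\ref{sec:plans}. In Section~\ref{sec:skeleton} we sample a cheap but possibly infeasible solution, a \emph{skeleton}, from a linear program. Sampling until all demands are met would lose a factor of $\log T$. Instead, in Section~\ref{sec:convert} we sort the periods into $2^{O(\sqrt{\log T})}$ classes, according to how much the linear program spends around them at each time scale. Within a class, units that are affordable for one period are nearly affordable for every other. Where the skeleton falls short, we extend units that it has already started nearby for the same class, and we pay only at the short time scales.

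\paragraph*{Fixed Start-Up Costs.}
Here $O(\log^2T)$ classes suffice. This case contains the model of~\cite{AQ} with time-independent costs, integral loads and individually listed servers.

\begin{theorem}\label{thm:fixed}
For fixed start-up costs there is an $O(\rho\log\log T)$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:fixedhard}
For some $c>0$, the ratio $c\log\log T$ is NP-hard in the compact encoding, even with fixed start-up costs, convex running costs and $U_i=V_i=1$.
\end{theorem}

\paragraph*{Long Minimum Down Times.}
The dependence on $\rho\le T$ is nearly optimal as well.

\begin{theorem}\label{thm:down}
For every $\epsilon>0$, the ratio $T^{1-\epsilon}$ is NP-hard in the explicit encoding when $\rho$ is unrestricted, even without start-up costs.
\end{theorem}

Two limits of these results should be noted. First, we do not decide whether fixed start-up costs allow a constant ratio in the explicit encoding. Second, our units begin cold and complete their minimum up times inside the horizon, and we do not model ramping limits, reserves or transmission networks.

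\subsection{Further Related Work}

Lagrangian and relax-and-round methods for unit commitment are asymptotically optimal for large fleets under regularity assumptions~\cite{BLSP,Reg}. Covering a demand profile by given intervals admits constant-factor approximations, also when the intervals have certain non-uniform capacities~\cite{BB}.

We use several known techniques. Dyadic time intervals appear in Meyerson's parking permit problem~\cite{Mey}. Our linear program contains the knapsack-cover inequalities of Carr et al.~\cite{CFLP}, in a multi-level form as in~\cite{FMV}. Buying the large variables and sampling the others follows Kolliopoulos and Young~\cite{KY}, and the random thresholds are as in Kleinberg and Tardos~\cite{KT}. Antoniadis, Kumar and Kumar~\cite{AKK} schedule jobs on identical processors by extending an infeasible solution that pays for the wake-ups, and we take the term \emph{skeleton} from them. Bosman and Olver~\cite{BO} use $O(\log\log T)$ rounds of sampling for inventory routing. Feldman~\cite{Fel} embeds set cover in a hypercube of low dimension, as we do for Theorem~\ref{thm:hard}(b).

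\section{From Schedules to Plans}\label{sec:plans}

Let $H=\lceil\log T\rceil$, and pad the horizon to $2^H$ periods with zero demands. A \emph{block} $v$ of \emph{height} $h(v)=h$ is an interval $\{k2^h,\dots,(k+1)2^h-1\}$ of these periods. The blocks form a binary tree. We write $t^h$ for the block of height $h$ that contains $t$, and $N_h(X)$ for the number of blocks of height $h$ that meet $X$.

We split the running cost into $f_i=F_i(P_i^-)$ and the \emph{production cost}
\[G_i(p)=F_i(\max\{p,P_i^-\})-f_i,\qquad 0\le p\le P_i^+.\]
Let $C_i(X)$ be $f_i|X|$ plus the start-up costs of $X$. Thus unit $i$ pays $C_i(X_i)+\sum_tG_i(p_{it})$. The next lemma is proved in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
For each unit $i$ we can compute weights $\omega_{i0},\dots,\omega_{iH}\ge0$ such that the function $\Phi_i(X)=\sum_h\omega_{ih}N_h(X)$ has the following properties.
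\begin{enumerate}
\item[(a)] If $X$ is valid, then $\Phi_i(X)\le20\,C_i(X)$.
\item[(b)] For any $X\subseteq\{0,\dots,T-1\}$ we can compute a valid $X'\supseteq X$ with $C_i(X')\le8\rho\,\Phi_i(X)$.
\item[(c)] If $s_i$ is fixed, then at most one weight is non-zero.
\end{enumerate}
\end{lemma}

The \emph{levels} of unit $i$ are $0$ and, for each $c\in\{0,1,2,4,\dots\}$, the largest $p\le P_i^+$ with $G_i(p)\le c$. There are polynomially many, and binary search finds them. Rounding an output up to a level at most doubles its production cost.

\begin{definition}
A \emph{plan} gives each unit $i$ a level $p_{it}$ for every period, and a set of blocks at which the unit is \emph{open}. This set is closed under taking parents and contains $t^0$ whenever $p_{it}>0$. Opening $i$ at $v$ costs $\omega_{i,h(v)}$, and the output $p_{it}$ costs $G_i(p_{it})$. The plan \emph{covers} $t$ if $\sum_ip_{it}\ge D_t$, and it is \emph{feasible} if it covers every period.
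\end{definition}

To \emph{add} one plan to another, we take the larger outputs and the union of the open blocks. The cost of the result is at most the sum of the two costs.

\begin{lemma}\label{lem:plans}
Some feasible plan costs at most $20\,\OPT$. Every feasible plan can be converted into a schedule that costs at most $8\rho$ times as much.
\end{lemma}
\begin{proof}
Take an optimal schedule, round its outputs up to levels, and open $i$ at the blocks that meet $X_i$. Lemma~\ref{lem:weights}(a) gives the first statement. For the second, let $X=\{t<T:p_{it}>0\}$. The plan pays at least $\Phi_i(X)$ for opening $i$. We run the unit on the set $X'$ of Lemma~\ref{lem:weights}(b) with outputs $\max\{p_{it},P_i^-\}$, which does not increase the production costs.
\end{proof}

We describe the algorithms for the explicit encoding. Appendix~\ref{app:compact} shows how to run them on the compact one.

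\section{Computing a Skeleton}\label{sec:skeleton}

We use a variable $y_{iv}\in[0,1]$ for ``$i$ is open at $v$''. For each positive level $p$ we use a variable $x_{itp}\in[0,1]$ for ``$p_{it}\ge p$''. The \emph{order constraints} say that $x_{itp}$ is nonincreasing in $p$, that $x_{itp}\le y_{i,t^0}$, and that $y_{iv}$ does not decrease from a block to its parent.

For $\theta\in(0,1]$, round to $1$ the variables of unit $i$ that are at least $\theta$, and round the others to $0$. This gives a plan $\Pi_i(\theta)$ for the unit, with outputs $p_{it}(\theta)$, and the plan grows as $\theta$ decreases. For any function $\varphi$ with $\varphi(0)=0$,
\[\int_0^1\varphi(p_{it}(\theta))\,d\theta=\sum_p\bigl(\varphi(p)-\varphi(p')\bigr)x_{itp},\]
where $p'$ is the level preceding $p$. So the following is a linear program. Minimize $\sum_i\int_0^1\mathrm{cost}(\Pi_i(\theta))\,d\theta$ subject to the order constraints and to
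\begin{equation}\label{eq:kc}
\sum_i\int_0^1\min\{(p_{it}(\theta)-a_i)^+,R\}\,d\theta\ \ge\ R
\end{equation}
for every $t$ and every vector $a$ of levels with $R=D_t-\sum_ia_i>0$. A feasible plan satisfies~\eqref{eq:kc}, because it has $\sum_i(p_{it}-a_i)^+\ge R$. Let $\alpha\ge12$ be an integer that we choose later.

\begin{lemma}\label{lem:lp}
In polynomial time we can find a point of objective value at most $40\,\OPT$ that satisfies the order constraints, and that satisfies~\eqref{eq:kc} for $a_i=p_{it}(1/\alpha)$ at every $t$ where this gives $R>0$.
\end{lemma}
\begin{proof}
For $B=0,1,2,4,\dots$, run the ellipsoid method on the program with the extra constraint that the objective is at most $B$. At each query point, test this constraint and those listed in the lemma. Return a violated one if there is one, and otherwise stop. For $B\ge20\,\OPT$ the polytope is non-empty by Lemma~\ref{lem:plans}, so the method must stop at a query point.
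\end{proof}

Fix this point. Whenever $\omega_{ih}=0$ for all $h\ge h(v)$, we raise $y_{iv}$ to $1$. This costs nothing and preserves the properties in the lemma.

\begin{definition}
The \emph{base} is the plan $(\Pi_i(1/\alpha))_i$. A \emph{skeleton} is the random plan $(\Pi_i(\theta_i))_i$, where the $\theta_i$ are independent and uniform in $(0,1/\alpha]$.
\end{definition}

Every skeleton contains the base. Let $a_{it}=p_{it}(1/\alpha)$ and $R_t=D_t-\sum_ia_{it}$, and call $t$ \emph{deficient} if $R_t>0$. For a deficient $t$, the contribution of unit $i$ in a skeleton is
\[\xi_{it}=\min\{p_{it}(\theta_i)-a_{it},\,R_t\}/R_t\in[0,1].\]
Period $t$ is covered if the contributions sum to at least $1$. The integrand in~\eqref{eq:kc} vanishes for $\theta\ge1/\alpha$, so
\begin{equation}\label{eq:mass}
\sum_i\Ex[\xi_{it}]\ge\alpha.
\end{equation}

Let $M\le40\alpha\,\OPT$ be the expected cost of a skeleton. If $M=0$, then taking all $\theta_i$ below every positive variable gives a plan of cost zero, which is feasible by~\eqref{eq:mass}. So assume that $M>0$. Define $m(v)$ to be $M/2^H$ plus the expected cost of a skeleton \emph{inside} $v$, that is, for the blocks and periods contained in $v$. Then $m$ does not decrease from a block to its parent, and
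\begin{equation}\label{eq:m}
M/2^H\le m(v)\le2M,\qquad \sum_{v:\,h(v)=h}m(v)\le2M\quad\text{for every }h.
\end{equation}
Finally, put $\delta=e^{2-\alpha/4}<1/2$.

\begin{observation}\label{obs:tail}
If the $Z_i\in[0,1]$ are independent and $\sum_i\Ex[Z_i]\ge\alpha/2-2$, then $\Pr[\sum_iZ_i<1]\le\delta$.
\end{observation}
\begin{proof}
Since $e^{-z}\le1-z/2$ on $[0,1]$, Markov's inequality bounds the probability by $e\prod_i\Ex[e^{-Z_i}]\le\exp(1-\frac12\sum_i\Ex[Z_i])\le\delta$.
\end{proof}

\section{Converting a Skeleton into a Feasible Plan}\label{sec:convert}

\subsection{Pivots, Repairs and Teams}

A unit that contributes in one period may be useless in another, because the base already runs it there. Call unit $i$ \emph{fresh} at $v$ if the base does not open it at $v$. Such a unit is fresh at all descendants of $v$, and it has $a_{it}=0$ for all $t\in v$.

\begin{definition}
The \emph{pivot} of a deficient period $t$ is the highest block $v\ni t$ with $\sum_{i\text{ fresh at }v}\Ex[\xi_{it}]\ge\alpha/2$. If there is no such block, then $t$ is \emph{local}.
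\end{definition}

The pivot gives two ways to cover $t$. The first uses the units that the base has already opened above the pivot.

\begin{lemma}\label{lem:repair}
Let $v$ be a block. Any plan that contains the base can be extended, at expected cost at most $(H+2)m(v)$, to cover all periods with pivot $v$, and also $t$ if $v=t^0$ and $t$ is local.
\end{lemma}
\begin{proof}
Let $I$ be the set of units that the base opens at the parent of $v$, or the set of all units if $v$ is the root. By~\eqref{eq:mass} and the definition of a pivot, each period $t$ in the statement has $\sum_{i\in I}\Ex[\xi_{it}]\ge\alpha/2$.

In one round, we draw a new skeleton and add the part of it that lies inside $v$ and belongs to $I$. The result is a plan, since the units of $I$ are already open above $v$. A round has expected cost at most $m(v)$. By Observation~\ref{obs:tail}, it has $\sum_{i\in I}\xi_{it}\ge1$ with probability at least $1/2$ for each such $t$. We repeat until this has happened for all of them. More than $H+k$ rounds are needed with probability at most $2^{-k}$, so the expected number of rounds is at most $H+2$. Wald's identity gives the bound on the cost.
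\end{proof}

We call this operation \emph{repairing} $v$. By~\eqref{eq:m}, if each block is repaired with probability at most $\pi$, using new randomness, then the expected total cost of the repairs is at most
\begin{equation}\label{eq:repairs}
2\pi(H+2)^2M.
\end{equation}

The second way uses the units that are fresh at the pivot. Their output counts in full anywhere inside it.

\begin{definition}
Let $t$ have pivot $r$. A \emph{team} for $t$ in a skeleton is a set $Q$ of units that are fresh at $r$, together with their outputs $q_i=p_{it}(\theta_i)>0$, such that
\[\sum_{i\in Q}q_i\ge R_t,\qquad \sum_{i\in Q}G_i(q_i)\le2m(t^0),\qquad \sum_{i\in Q}\omega_{ih}\le2(H+1)m(t^h)\ \text{ for all }h.\]
\end{definition}

\begin{lemma}\label{lem:team}
If $t$ has a pivot, then with probability at least $1-\delta$ we find a team for $t$ in the skeleton.
\end{lemma}
\begin{proof}
Consider the units $i$ that are fresh at the pivot, and let $q_i=p_{it}(\theta_i)$. Put $Z_i=\xi_{it}$ if
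\begin{equation}\label{eq:cheap}
G_i(q_i)\le\xi_{it}\,m(t^0)\quad\text{and}\quad\omega_{ih}\le(H+1)\,\xi_{it}\,m(t^h)\ \text{ for all }h,
\end{equation}
and put $Z_i=0$ otherwise. The $Z_i$ are independent, and
\[\xi_{it}-Z_i\le\frac{G_i(q_i)}{m(t^0)}+\sum_{h=0}^H\frac{\mathbf 1[q_i>0]\,\omega_{ih}}{(H+1)m(t^h)}.\]
If $q_i>0$, then the skeleton opens $i$ at every $t^h$. By the definition of $m$, the right-hand sides therefore have total expectation at most $2$. Hence $\sum_i\Ex[Z_i]\ge\alpha/2-2$, and $\sum_iZ_i\ge1$ with probability at least $1-\delta$.

In that case, take an inclusion-minimal $Q$ with $\sum_{i\in Q}Z_i\ge1$. Then $\sum_{i\in Q}q_i\ge R_t$, every $i\in Q$ has $Z_i>0$, and $\sum_{i\in Q}Z_i<2$. Summing~\eqref{eq:cheap} over $Q$ gives the other two conditions.
\end{proof}

Both algorithms begin by drawing one skeleton and repairing $t^0$ for each local $t$ that it does not cover. By~\eqref{eq:mass} and Observation~\ref{obs:tail}, each such repair has probability at most $\delta$. It remains to cover the periods that have pivots. All teams below refer to this first skeleton.

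\subsection{Fixed Start-Up Costs}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Put two periods in the same \emph{group} if they have the same pivot and the same value of $\lfloor\log(2^Hm(t^0)/M)\rfloor$. By~\eqref{eq:m}, a block is the pivot of at most $H+2$ groups. The \emph{leader} of a group is a period in it with the largest $R_t$. Groups and leaders do not depend on the skeleton.

Consider a group with pivot $r$ and leader $u$. If we find no team for $u$, we repair $r$. Otherwise, in every period $t$ of the group, we raise the output of each unit $i$ of the team to at least $q_i$ and open the blocks that this requires. The units are fresh at $r$ and $R_u\ge R_t$, so $t$ is now covered.

These openings are free. The skeleton already opens the team at $r$ and above. A unit that is fresh at $r$ has a non-zero weight at some height $h\ge h(r)$, since otherwise we raised $y_{ir}$ to $1$. By Lemma~\ref{lem:weights}(c), its weights below height $h(r)$ are zero. The added production cost in period $t$ is at most $2m(u^0)\le4m(t^0)$, and this sums to at most $8M$.

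Each block is repaired with probability at most $(H+3)\delta$. Take $\alpha=\lceil8+12\ln(H+3)\rceil$, so that $\delta\le(H+3)^{-3}$. By~\eqref{eq:repairs}, the expected cost of the plan is at most $M+8M+2M=O(\log H)\,\OPT$. Lemma~\ref{lem:plans} completes the proof.
\end{proof}

\subsection{General Start-Up Costs}

A team now has to pay at every height. We therefore refine the groups, and we look for a new team at every block.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $g=\lceil\sqrt H\rceil$ and $K=2^g$, and call the heights $h_k=\min\{kg,H\}$ for $k=1,\dots,g$ \emph{marked}. The \emph{signature} of a period $t$ is the sequence
\[\bigl\lfloor\log_K\bigl(2^Hm(t^{h_k})/M\bigr)\bigr\rfloor,\qquad k=1,\dots,g.\]
It is nondecreasing, and by~\eqref{eq:m} its entries lie in $\{0,\dots,g+1\}$. So there are at most $\binom{2g+1}{g}\le K^2$ signatures.

A \emph{group} now consists of the periods with a given pivot and a given signature. A block $v$ and a group $\Gamma$ form a \emph{pair} if $v$ meets $\Gamma$ and is contained in the pivot of $\Gamma$. Every block is in at most $(H+1)K^2$ pairs. The \emph{leader} of $(v,\Gamma)$ is a period of $\Gamma\cap v$ with the largest $R_t$, and the pair \emph{fails} if we find no team for its leader. Leaders do not depend on the skeleton, so each pair fails with probability at most $\delta$.

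Consider a group $\Gamma$ with pivot $r$. If $(r,\Gamma)$ fails, we repair $r$. Otherwise we assign a team to every pair $(v,\Gamma)$, from the top down.
\begin{itemize}
\item If the pair does not fail, it receives the team of its leader.
\item If it fails, it \emph{inherits} the team assigned to $\Gamma$ at the parent of $v$. We open the units of this team at $v$. If $v=t^0$, we also raise their outputs in period $t$ to at least the team's outputs $q_i$.
\end{itemize}

\begin{claim}
The result is a feasible plan.
\end{claim}
\begin{proof}
Repaired groups are covered by Lemma~\ref{lem:repair}. For any other group, we show that the team assigned to $(v,\Gamma)$ is open at $v$ and all its ancestors, and that it has $\sum_iq_i\ge R_t$ for all $t\in\Gamma\cap v$. If the pair does not fail, this holds because the skeleton runs the team at the leader, which lies in $v$. If it fails, it follows by induction from the parent. So the open sets remain closed under taking parents.

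In each period $t\in\Gamma$, the units assigned to $(t^0,\Gamma)$ thus produce at least $R_t$. They are fresh at $r$, so this output is in addition to that of the base.
\end{proof}

\begin{claim}
The expected total cost of inheriting is at most $4\delta(H+2)^3K^4M$.
\end{claim}
\begin{proof}
Let $v$ have height $h$. Let $h'$ be the least marked height with $h'\ge h$, and let $v'$ be the block of height $h'$ that contains $v$. A team inherited by $(v,\Gamma)$ is a team for some $u\in\Gamma$. The period $u$ has the same signature as a period in $v$, so
\[m(u^0)\le m(u^h)\le m(u^{h'})\le K\,m(v').\]
By the definition of a team, inheriting costs at most $2(H+2)K\,m(v')$, whichever team is inherited.

Since $h'-h\le g$, a block of height $h'$ contains at most $K$ blocks of height $h$. By~\eqref{eq:m}, the sum of $m(v')$ over all blocks $v$ is then at most $2(H+1)KM$. So the expected cost is at most
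\[\delta\cdot(H+1)K^2\cdot2(H+2)K\cdot2(H+1)KM.\qedhere\]
\end{proof}

Each block is repaired with probability at most $(K^2+1)\delta$. Take
\[\alpha=\bigl\lceil8+4\ln\bigl((H+2)^3K^4\bigr)\bigr\rceil=O(\sqrt H),\]
so that $\delta\le(H+2)^{-3}K^{-4}$. By the last claim and~\eqref{eq:repairs}, the expected cost of the plan is at most $M+4M+4M=O(\sqrt H)\,\OPT$. Lemma~\ref{lem:plans} completes the proof.
\end{proof}

\section{Hardness of Approximation}

\subsection{General Start-Up Costs}

Consider a set cover instance with elements $E$ and sets $\mathcal S$ of size at most $\Delta$, and let $\kappa$ be the size of a minimum cover. We cannot forbid a unit to work in a given period. Instead, we give each element a demand pattern that is cheap only for the sets that contain it.

\begin{definition}
A \emph{$(d,b,\eta)$-description}, where $0<\eta\le1$, assigns vectors $z(e),c(S)\in\{0,\dots,b-1\}^d$ to the elements and sets with two properties. If $e\in S$, then $z_j(e)\le c_j(S)$ for all $j$. If $e\notin S$, then $z_j(e)>c_j(S)$ for at least $\eta d$ coordinates $j$. We write $A_S=\{j:c_j(S)<b-1\}$.
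\end{definition}

\begin{lemma}\label{lem:reduction}
Given such a description, let $K=\lceil2\Delta/\eta\rceil$. There is an instance of Albers' problem with $T=|E|K^{bd}$, in which $|E|K^d$ periods have demand $1$ and the others have demand $0$. It has one server with $|A_S|+1$ sleep states for each set $S$. It satisfies $\OPT\le4\kappa$, and a schedule of cost $C$ yields a cover of size at most $C$.
\end{lemma}
\begin{proof}
Number the coordinates $0,\dots,d-1$. Split the horizon into windows of length $K^{bd}$, one for each element, and write offsets within a window in base $K$. Let $W_e$ consist of the $K^d$ periods in the window of $e$ whose digits are zero outside the positions $bj+z_j(e)$, $0\le j<d$. These are the periods with demand $1$.

Server $S$ is described by \emph{terms} $(w,\lambda)$. It has the term $(1,T)$, and for each $j\in A_S$ it has the term
\[w_j=\frac1{\Delta dK^{d-1-j}},\qquad\lambda_{Sj}=K^{bj+c_j(S)+1}.\]
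Its running cost is $f=\sum w/\lambda$ and its start-up cost is $s(\ell)=\sum w\min\{1,\ell/\lambda\}$, where the sums are over its terms. The first linear piece of $s$ is $f\ell$, which corresponds to staying active. The other $|A_S|+1$ pieces are the sleep states. Multiplying by $\Delta dK^dT$ makes all costs integral, but we state our bounds before this scaling.

If the server is on in a non-empty set $X$, then a term $(w,\lambda)$ costs
\[\frac w\lambda\Bigl(|X|+\lambda+\sum_{\text{gaps}}\min\{\ell,\lambda\}\Bigr)=\frac w\lambda\,\bigl|X+\{0,\dots,\lambda\}\bigr|,\]
where $\ell$ is the length of a gap. For the term $(1,T)$ this lies between $1$ and $2$. In general, if $X$ meets $k$ aligned intervals of length $\lambda$, it lies between $wk/2$ and $2wk$. For the upper bound, each interval adds at most $2\lambda$ points to the sumset. For the lower bound, pick a point of $X$ in every second one of these intervals. The corresponding translates of $\{0,\dots,\lambda\}$ are disjoint.

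Within a window, an aligned interval of length $\lambda_{Sj}$ is determined by the digits at positions above $bj+c_j(S)$. So $W_e$ meets $K^{d-1-j}$ such intervals if $z_j(e)\le c_j(S)$, and $K^{d-j}$ of them otherwise. All intervals that it meets contain equally many of its points.

Given a minimum cover, serve each $W_e$ by one chosen set that contains $e$. The terms $(1,T)$ cost at most $2\kappa$. The other terms cost at most $\sum_j2w_jK^{d-1-j}\le2/\Delta$ per element. Since $|E|\le\Delta\kappa$, we get $\OPT\le4\kappa$.

Conversely, in any schedule each server that is used pays at least $1$ for its term $(1,T)$. Suppose that no used set contains $e$, and that server $S$ is on in a fraction $\phi_S$ of $W_e$. For at least $\eta d$ coordinates $j\in A_S$, it then meets at least $\phi_SK^{d-j}$ aligned intervals of length $\lambda_{Sj}$ in the window of $e$. These intervals account for a cost of at least $\eta d\cdot\phi_SK/(2\Delta d)\ge\phi_S$. Since $\sum_S\phi_S\ge1$, each uncovered element accounts for a further cost of at least $1$. Taking the used sets and one set for each uncovered element gives the cover.
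\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Consider finding a DNF formula with the fewest terms for a Boolean function of $k$ variables, given by its truth table. Khot and Saket~\cite{KS} show that, for every $\epsilon>0$, approximating this within $k^{1-\epsilon}$ is NP-hard under quasi-polynomial time reductions. This is a set cover problem. Its elements are the true points $e\in\{0,1\}^k$, and its sets are the at most $3^k$ subcubes that consist of true points.

Let $z(e)=(e,\mathbf1-e)$, and let $c(S)$ be the coordinatewise maximum of $z(e)$ over $e\in S$. This is a $(2k,2,1/(2k))$-description with $\Delta\le2^k$, so $\log T=O(k^2)$. A polynomial-time $(\log T)^{1/2-\epsilon}$-approximation would thus give an $O(k^{1-2\epsilon})$-approximation for the DNF problem in time $2^{O(k^2)}$. This is quasi-polynomial in the size of the truth table.

(b) Trevisan~\cite{Tre} shows that set cover with sets of size at most a constant $\Delta$ is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$. Let $q=16^\Delta$ and $k=\lceil\log|E|\rceil$. A word in $\{1,\dots,q\}^k$ agrees in more than $k/(2\Delta)$ positions with at most $2^kq^{k-k/(2\Delta)}=q^k/2^k$ words. So in polynomial time we can greedily assign words to the elements such that any two agree in at most $k/(2\Delta)$ positions.

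Let $z(e)\in\{0,1\}^{qk}$ indicate the pairs (position, symbol) of the word of $e$, and define $c(S)$ as in~(a). If $e\notin S$, then at least $k/2$ of its pairs occur in no word of $S$. This is a $(qk,2,1/(2q))$-description. Hence $K$ is a constant and $T$ is polynomial in $|E|$.

(c) Guruswami, Sachdeva and Saket~\cite{GSS} show that, for even $k$, vertex cover in $k$-uniform $k$-partite hypergraphs with a given partition is NP-hard to approximate within $k/4-\epsilon$. Here the elements are the hyperedges and the sets are the vertices. Label the vertices of each part by distinct numbers in $\{0,\dots,b-1\}$. For each part, a hyperedge gets the two coordinates $a$ and $b-1-a$, where $a$ is its vertex in that part. Vertex $a$ gets the same two values for its own part, and $b-1$ elsewhere. This is a $(2k,b,1/(2k))$-description with $|A_S|\le2$. For constant $k$, both $|E|K^{2k}$ and $\log T$ are polynomial, and so is the size of the compact encoding.
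\end{proof}

\subsection{Fixed Start-Up Costs and Long Minimum Down Times}

\begin{proof}[Proof of Theorem~\ref{thm:fixedhard}]
Set cover is NP-hard to approximate within $\Omega(\log(|E|+|\mathcal S|))$~\cite{DS}. Let $E=\{1,\dots,k\}$ and $K=2(k+|\mathcal S|)$. Element $e$ becomes $K^{2(k-e)}$ consecutive periods of demand $K^e$. A set $S$ becomes a unit with range $[0,K^{\max S}]$, start-up cost $s=K^{2k+1}/2$ and $F(0)=0$. Its marginal cost $F(p)-F(p-1)$ is $K^e$, where $e$ is the least element of $S$ with $p\le K^e$. Thus $F$ is convex.

Given a minimum cover, keep its $\kappa$ units on throughout, and serve each element by one unit that contains it. Element $e$ costs at most $K^{2e}$ per period, so the total is at most $\kappa s+kK^{2k}\le2\kappa s$.

Conversely, suppose that no unit used by a schedule contains $e$. In a period of $e$, outputs up to $K^{e-1}$ supply at most $|\mathcal S|K^{e-1}\le K^e/2$ in total. All further output has marginal cost at least $K^{e+1}$. So the periods of $e$ cost at least $K^{2(k-e)}K^{2e+1}/2=s$. Hence a schedule of cost $C$ yields a cover of size at most $C/s$. Finally $T\le K^{2k}$, so $\log\log T=O(\log(|E|+|\mathcal S|))$.
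\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:down}]
Take an instance of \textsc{3-Partition}, with $3k$ numbers $a_i\in(B/4,B/2)$ that sum to $kB$. Let $L=(3k)^{\lceil2/\epsilon\rceil}$ and $T=kL$. The demand is $B$ at the multiples of $L$ and zero elsewhere. Unit $i$ has $P_i^-=P_i^+=a_i$, running cost $1$, $U_i=1$ and $V_i=T$, so it can have only one run.

A partition gives a schedule of cost $3k$. If there is no partition, then some unit is on in two periods of positive demand, and the cost exceeds $L$. The ratio is $L/(3k)=T/(3k^2)\ge T^{1-\epsilon}$.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

We omit the index $i$ and assume that $X\ne\emptyset$. For a set $Y$ with $k$ runs, not necessarily valid, let $C^+(Y)=C(Y)+kf(U-1)$.

\begin{claim}\label{clm:valid}
Every $Y$ is contained in a valid set $X'$ with $C(X')\le2\rho\,C^+(Y)$.
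\end{claim}
\begin{proof}
Extend each run that is shorter than $U$ to length $U$ inside the horizon. Gaps only shrink or vanish, so the cost is now at most $C^+(Y)$. Then fill every gap that is shorter than $V$. Filling a gap costs at most $fV\le\rho fU$, and the run after that gap already pays at least $fU$. So the cost grows by a factor of at most $1+\rho$.
\end{proof}

\paragraph*{Fixed Start-Up Costs.}
Let $\beta=s+fU$, and let $h$ be the largest height with $f2^h\le\beta$. Put $\omega_h=\beta$, and let the other weights be zero. A run of length $\ell\ge U$ costs $s+f\ell\ge\beta$. If $h=H$, it meets one block of height $h$. Otherwise it meets at most $2+\ell/2^h$ of them, and $\beta/2^h<2f$. In both cases it adds at most $4(s+f\ell)$ to $\Phi$, which proves~(a).

For~(b), let $Y$ be the union of the blocks of height $h$ that meet $X$, restricted to the horizon. Then $C^+(Y)\le(f2^h+\beta)N_h(X)\le2\Phi(X)$, and we apply Claim~\ref{clm:valid}.

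\paragraph*{General Start-Up Costs.}
Let $\beta_h=s(2^h)+fU$ for $h<H$, and let $\beta_H=s(\infty)+fU$. Define
\[\gamma(\ell)=\min\Bigl\{f\ell,\ \min_h\beta_h(1+\ell/2^h)\Bigr\},\qquad\Psi(X)=\beta_H+\sum\gamma(t'-t),\]
where the sum is over consecutive elements $t<t'$ of $X$.

If $X$ is valid, then $\Psi(X)\le4C(X)$. Indeed, the pairs inside runs contribute at most $f|X|$ in total. A gap of length $\ell$ with $2^h\le\ell<2^{h+1}$ contributes $\gamma(\ell+1)\le3\beta_h\le3(s(\ell)+fU)$. The terms $fU$, one for each run, sum to at most $f|X|$.

Next, every $X$ is contained in a set $Y$ with $C^+(Y)\le\Psi(X)$. The first element of $X$ adds $\beta_H$ to $C^+(Y)$. Consider consecutive elements $t<t'$, and let $\ell=t'-t$. If $\gamma(\ell)=f\ell$, we add all periods between them. Otherwise let $h$ attain the minimum, and add the periods $t+2^h,t+2\cdot2^h,\dots$ that lie before $t'$. Then $Y$ has at most $1+\ell/2^h$ periods in $(t,t']$, and each adds at most $\beta_h$ to $C^+(Y)$. If $s$ is concave, we omit these extra periods, because $s(\ell)+fU\le\beta_h(1+\ell/2^h)$ already holds.

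It remains to find weights with $\Psi/4\le\Phi\le5\Psi$. Together with the last two paragraphs and Claim~\ref{clm:valid}, this gives (a) and~(b).

The function $\gamma$ is concave and nondecreasing, with $\gamma(0)=0$. Let $\hat\gamma$ interpolate it linearly at $0,1,2,4,\dots,2^H$ and be constant afterwards. Then $\gamma/2\le\hat\gamma\le\gamma$ on $[1,2^H]$. Let $\omega'_h\ge0$ be $2^h$ times the drop in the slope of $\hat\gamma$ at $2^h$. Then
\[\hat\gamma(\ell)=\sum_h\omega'_h\min\{1,\ell/2^h\},\qquad\sum_h\omega'_h=\gamma(2^H)\le2\beta_H.\]
We take $\omega_H=\omega'_H+\beta_H$, and $\omega_h=\omega'_h$ for $h<H$.

Let $L_h=\sum\min\{1,(t'-t)/2^h\}$, again over consecutive elements of $X$. The pairs inside one block of height $h$ contribute at most $1$ in total, and fewer than $N_h(X)$ pairs cross between blocks. Hence $L_h\le2N_h(X)$. Now pick an element of $X$ in every second block that $X$ meets. Successive picks are more than $2^h$ apart, so the pairs between them contribute at least $1$. Hence $N_h(X)\le2L_h+2$. It follows that
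\[\Psi(X)\le\beta_H+2\sum_h\omega'_hL_h\le4\Phi(X),\qquad\Phi(X)\le5\beta_H+2\sum_h\omega'_hL_h\le5\Psi(X).\]
This completes the proof. \qed

\section{Running the Algorithms on the Compact Encoding}\label{app:compact}

Let the padded demand have $J$ steps, and call a block \emph{flat} if the demand is constant on it. There are $O(JH)$ blocks that are not flat, and $O(JH)$ maximal flat blocks. Two blocks are \emph{twins} if they are equal, or if they have the same height and lie in the same maximal flat block. This gives $O(JH^2)$ classes of twins.

Some cheapest feasible plan treats twins alike. To see this, choose a uniformly random period $t$ in each maximal flat block. Copy the outputs of $t$ to all periods of that block, and copy the set of units open at each $t^h$ to all twins of $t^h$. The result is a feasible plan with the same expected cost. We may therefore let twins share their variables in Lemma~\ref{lem:lp}, which makes the number of variables and of tested constraints polynomial.

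The base, every skeleton, the function $m$ and the values $R_t$ now treat twins alike. So twin periods have twin pivots and equal signatures. We choose leftmost leaders, and we find minimal teams by scanning the units in a fixed order. Then twins receive the same teams, by induction from the top, and they are repaired together. We use the same random choices for the repairs of twins, which does not change the expected cost. Thus each step has to be carried out for only one block in each class. Up to twins there are only $O(JH)$ non-empty groups, so this takes expected polynomial time.

The final outputs are constant on each maximal flat block. Hence each set $X$ in Lemma~\ref{lem:plans} has $O(JH)$ runs. For concave start-up costs, the construction in Appendix~\ref{app:weights} only extends and merges these runs, so it also takes polynomial time.

\end{document}
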